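\documentclass[a4paper,USenglish,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\sP}{\cc{\#P}}
\newcommand{\sPH}{\cc{\#PH}}
\newcommand{\sMod}{\cc{\#ModPH}}
\newcommand{\sFA}{\cc{\#FA}}
\newcommand{\PH}{\cc{PH}}
\newcommand{\ModPH}{\cc{ModPH}}
\newcommand{\PP}{\cc{PP}}
\newcommand{\NP}{\cc{NP}}
\newcommand{\UP}{\cc{UP}}
\newcommand{\FP}{\cc{FP}}
\newcommand{\GapP}{\cc{GapP}}
\newcommand{\CeqP}{\cc{C_=P}}
\newcommand{\poly}{\cc{poly}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\up}{up}

\title{Functional Closure Properties of \#P up to Alternation and Modular Counting}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
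\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Complexity classes}
\keywords{Counting complexity, closure properties, combinatorial interpretations}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We determine all polynomial closure properties of the counting class $\sPH$, assuming only that the polynomial hierarchy does not collapse. They are the polynomials that can be evaluated with bounded cancellation, which is a decidable condition. Each of them maps $\sP$ into $\sP^{\NP}/\poly$. Examples are all monotone polynomials and the defect of Hadamard's inequality.
We then determine all functional closure properties of $\sMod$, polynomial or not and in any number of variables, assuming that the second level of the counting hierarchy does not collapse, even nonuniformly and infinitely often. Under this assumption, every univariate closure property of $\sP$ is already a closure property of finite $\IN$-weighted automata.
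Finally, we determine unconditionally all relativizing closure properties of $\sPH$.
\end{abstract}

\section{Counting classes and functional closure properties}
\label{sec:intro}

For a language $A$, the class $\sP^A$ consists of the functions $\{0,1\}^\star\to\IN$ that count the accepting paths of a nondeterministic polynomial-time machine with oracle $A$. Letting $A$ range over the polynomial hierarchy $\PH$ gives the class $\sPH$. If the oracles may also count modulo fixed integers, we obtain $\sMod$. Thus $\sP\subseteq\sPH\subseteq\sMod$.

For $\varphi:\IN^m\to\IN$ and classes $\mathcal C,\mathcal D$ of functions, we write $\varphi(\mathcal C)\subseteq\mathcal D$ if $w\mapsto\varphi(f_1(w),\ldots,f_m(w))$ lies in $\mathcal D$ for all $f_1,\ldots,f_m\in\mathcal C$. If $\varphi(\mathcal C)\subseteq\mathcal C$, then $\varphi$ is a \emph{functional closure property} of $\mathcal C$.

Sums and products are closure properties of all three classes. The difficulty lies in subtraction. If $(f_1-f_2)^2\in\sPH$ for all $f_1,f_2\in\sP$, then $\PH$ can compare two $\sP$ functions for equality, and it collapses. Now consider $f_1^2-f_1f_2+f_2^2$. This polynomial is not a closure property of finite $\IN$-weighted automata \cite{DI24}, and relative to some oracle it is not one of $\sP$ \cite{HVW95,IP22}. However, its negative term cancels at most half of the positive part. We show that such a subtraction can be carried out \emph{exactly} with an oracle from $\PH$, and that no other kind can. We then go on from polynomials to arbitrary functions $\varphi$.

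\subsection{Motivation}

Membership in $\sP$ is the standard formalization of having a combinatorial interpretation. Closure properties are therefore the operations that always preserve combinatorial interpretations, and a polynomial closure property is an inequality with a generic combinatorial proof \cite{IP22}.

Ogiwara and Hemachandra \cite{OH93} tied individual operations to collapses of complexity classes. For example, $\sP$ is closed under truncated subtraction iff $\UP=\PP$; see also the survey \cite{FH06}. Hertrampf, Vollmer and Wagner \cite{HVW95} gave criteria under which an operation generates the whole counting hierarchy. They also showed that the \emph{relativizing} closure properties of $\sP$ are the nonnegative integer combinations of products of binomial coefficients; see also \cite{Bei97}. Ikenmeyer and Pak \cite{IP22} extended this to affine varieties, and they conjectured that $\sP$ has no further polynomial closure properties. Without oracles, they excluded some families of polynomials, such as squares, which detect an equality by vanishing. Other examples, such as the defect of Hadamard's inequality, are excluded only by oracles or by their conjecture.

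Dörfler and Ikenmeyer \cite{DI24} obtained a complete classification without oracles for the much smaller class $\sFA$ of functions computed by finite $\IN$-weighted automata. Its univariate closure properties are the \emph{ultimately PORC} functions, which are eventually polynomial on residue classes. Its multivariate ones are the sums of products of these. Lopez \cite{Lop25} gave a decidable description of the polynomial case. Dörfler and Ikenmeyer asked for classifications for stronger models of computation. To our knowledge, no oracle-free classification was known for $\sP$ or for the classes $\sPH$ and $\sMod$ above it, even for polynomials and under a non-collapse assumption.

The class $\sPH$ is a natural target for two reasons. First, a proof that a quantity is not in $\sP$ usually shows that its vanishing cannot be decided in $\PH$, as in \cite{IPP24}, and such a proof also excludes $\sPH$. A classification for $\sPH$ shows how far these arguments can reach. Second, membership in $\sPH$ is a meaningful positive result. For Schubert coefficients, for instance, Hodges and Yin \cite{HY26} recently proved membership in $\sP^{\NP}$ and in $\sP/\poly$.

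\subsection{Our results}

For a polynomial $P=\sum_\alpha c_\alpha x^\alpha$ let $|P|=\sum_\alpha|c_\alpha|x^\alpha$. Cut $\IN^m$ into finitely many cells by distinguishing, in each coordinate, the values below some $N$ and the residues modulo some period $p$ of the larger values. We call $\varphi:\IN^m\to\IN$ \emph{well-conditioned} if, for suitable $N$, $p$ and $\delta>0$, it agrees on each cell with a polynomial $P$ that satisfies $P\geq\delta|P|$ there (Definition~\ref{def:wc}). Lemma~\ref{lem:criterion} expresses this through initial forms.

We begin with a dichotomy for polynomials.
\begin{itemize}
\item \textsf{\textbf{Theorem}} (see Theorem~\ref{thm:poly}).
\textit{Let $\varphi:\IN^m\to\IN$ be a polynomial. If $\varphi$ is well-conditioned, then it is a closure property of $\sPH$, and $\varphi(\sP)\subseteq\sP^{\Sigma_2}\cap\sP^{\NP}/\poly$. Otherwise $\varphi(\sP)\subseteq\sPH$ holds iff $\PP\subseteq\PH$, in which case $\PH$ collapses.}
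\end{itemize}
It is decidable which case applies. The first case contains all monotone polynomials and the defect of Hadamard's inequality in every fixed dimension (Lemma~\ref{lem:examples}). The second case contains $(x^2-2y^2)^2+1$, which never vanishes.

For arbitrary functions we use a stronger hypothesis:
\begin{equation}\tag{H}\label{eq:H}
\PP^{\PP}\not\subseteq \text{io-}\cc P^{\PP}/\poly .
\end{equation}
It says that the second level of the counting hierarchy does not collapse to $\cc P^{\PP}$, even with advice and on infinitely many input lengths. The words ``infinitely many'' enter because an arbitrary $\varphi$ may behave irregularly only at very sparse scales.
\begin{itemize}
\item \textsf{\textbf{Theorem}} (see Theorem~\ref{thm:general}).
\textit{Assume \eqref{eq:H}. A function $\varphi:\IN^m\to\IN$ is a closure property of $\sMod$ iff it is well-conditioned.}
\end{itemize}
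This has consequences for $\sP$ itself.
\begin{itemize}
\item \textsf{\textbf{Theorem}} (see Corollary~\ref{cor:sharpP}).
\textit{Assume \eqref{eq:H}. Every closure property of $\sP$ is well-conditioned, and every univariate one is a closure property of $\sFA$. If $\UP=\ModPH$, then conversely every well-conditioned function is a closure property of $\sP$.}
\end{itemize}
Our last classification needs no assumption. It is the analogue for $\sPH$ of the theorem of \cite{HVW95}.
\begin{itemize}
\item \textsf{\textbf{Theorem}} (see Theorem~\ref{thm:rel}).
\textit{A function $\varphi:\IN^m\to\IN$ is a closure property of $\sPH$ relative to every oracle iff it is well-conditioned with period $1$.}
\end{itemize}
We do not settle the conjecture of \cite{IP22}. Our results show that its remaining cases are well-conditioned unless $\PH$ collapses, and that all of them would be closure properties of $\sP$ if $\cc P=\NP$.

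\section{Notation}
\label{sec:notation}

We write $\IN=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The $i$-th unit vector is $e_i$, and $T_i$ is the shift $(T_i\varphi)(x)=\varphi(x+e_i)$. Polynomials have rational coefficients. The \emph{binomial basis} consists of the products $\binom{x}{\alpha}=\prod_i\binom{x_i}{\alpha_i}$. A polynomial that takes integer values on some translate of $\IN^m$ has integer coefficients in this basis. A \emph{restriction} of $\varphi$ arises by fixing some variables, possibly none, to constants from $\IN$.

The class $\ModPH$ is the smallest class that contains $\cc P$ and that contains $\NP^A$ and $\cc{Mod}_k\cc P^A$ for all its members $A$ and all $k\geq2$. Like $\PH$, it is closed under joins and polynomial-time Turing reductions. We put $\sPH=\bigcup_{A\in\PH}\sP^A$ and $\sMod=\bigcup_{A\in\ModPH}\sP^A$. The second level of $\PH$ relative to $A$ is $\Sigma_2^A$. The class $\GapP^A$ consists of the differences of two $\sP^A$ functions, and $\CeqP^A$ of their zero sets. Guessing the value of a $\GapP^A$ function shows $\PP^A\subseteq\NP^{\CeqP^A}$. For a Boolean circuit $C$, the number of satisfying assignments is $\#C$. A language is in io-$\mathcal C$ if it agrees with a language in $\mathcal C$ on infinitely many input lengths.

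We use the following known results.
\begin{description}
\item[(F1)] $\sP^A$ contains the nonnegative $\FP^A$ functions. It is closed under products, under $f\mapsto\binom fc$ for constant $c$, and under uniform sums of exponentially many terms. $\GapP^A$ is closed under subtraction, uniform sums of exponentially many terms, and uniform products of polynomially many terms \cite{FFK94}.
\item[(F2)] For $f\in\sP^A$ there is a function in $\FP^{\Sigma_2^A}$ that maps $(w,1^k)$ to a rational number between $f(w)$ and $(1+1/k)f(w)$ \cite{Sto85}. For $f\in\sP$ there is also such a function in $\FP^{\NP}/\poly$, obtained by fixing the coins of the randomized algorithm \cite{Sto85,JVV86}.
\item[(F3)] $\sMod\subseteq\FP^{\PP}$. This follows by iterating the relativizing theorem that $\PH$ and all $\cc{Mod}_k\cc P$ are low for the middle-bit class $\cc{MP}\subseteq\cc P^{\PP}$ \cite{GKRST95}; see \cite{Tod91,TW92} for $\PH$.
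\end{description}

\begin{definition}[Cells and constituents]
Let $N,p\geq1$. Partition $\IN$ into the singletons $\{c\}$ with $c<N$ and the progressions $c+p\IN$ with $N\leq c<N+p$. An \emph{$(N,p)$-cell} of $\IN^m$ is a product of $m$ such sets. Its \emph{free} coordinates are those whose factor is infinite.

A function $\varphi:\IN^m\to\IZ$ is \emph{ultimately PORC} with offset $N$ and period $p$ if on every cell $Z$ it agrees with a polynomial $P_Z$ in the free coordinates. We call $P_Z$ a \emph{constituent}, and a \emph{top constituent} if all coordinates of $Z$ are free.
\end{definition}

Constituents are unique by interpolation. For $m=1$ this is the notion used in \cite{DI24}.

\begin{definition}[Well-conditioned function]
\label{def:wc}
A function $\varphi:\IN^m\to\IN$ is \emph{well-conditioned with period $p$} if there are $N\geq1$ and $\delta>0$ such that $\varphi$ is ultimately PORC with offset $N$ and period $p$, and $P_Z(x)\geq\delta\,|P_Z|(x)$ for every cell $Z$ and every $x\in Z$. It is \emph{well-conditioned} if this holds for some $p$.
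\end{definition}

Substituting nonnegative constants into $P$ can only decrease the values of $|P|$ on the nonnegative orthant. Hence substitution preserves the inequality $P\geq\delta|P|$. In particular, restrictions of well-conditioned functions are well-conditioned with the same parameters.

\section{Functional closure properties}
\label{sec:closure}

\subsection{Well-conditioned functions}

Let $P=\sum_\alpha c_\alpha x^\alpha$ be a nonzero polynomial in $k\geq1$ variables and let $\omega\in\IZ_{>0}^k$. Let $D$ be the largest weight $\langle\omega,\alpha\rangle$ of a term of $P$. The \emph{initial form} $\ini_\omega P$ is the sum of the terms of weight $D$. All other terms have weight at most $D-1$, so for $t\to\infty$
\begin{equation}
\label{eq:asym}
P(x)=t^D\bigl(\ini_\omega P(y)+O(1/t)\bigr)\qquad\text{if } x_i=t^{\omega_i}y_i+O(1)\text{ for all } i,
\end{equation}
uniformly for $y$ in a compact set. We call $P$ \emph{positive at infinity} if $\ini_\omega P(y)>0$ for all $\omega\in\IZ_{>0}^k$ and all $y\in\IR_{>0}^k$.

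Conditions of this kind are classical in the theory of Newton polyhedra \cite{GV92} and of positive polynomials \cite{Han85}. The next lemma is a variant of the estimates found there.

\begin{lemma}
\label{lem:newton}
If $P$ is positive at infinity, then there are $K$ and $\delta>0$ with $P\geq\delta|P|$ on $[K,\infty)^k$.
\end{lemma}

Induction on the number of variables turns this into a criterion.

\begin{lemma}
\label{lem:criterion}
Let $\varphi:\IN^m\to\IN$ be ultimately PORC with period $p$. The following are equivalent.
\begin{enumerate}
\item $\varphi$ is well-conditioned.
\item $\varphi$ is well-conditioned with period $p$.
\item For every restriction of $\varphi$ with at least one variable left, every nonzero top constituent is positive at infinity.
\end{enumerate}
Moreover, it is decidable whether a given polynomial maps $\IN^m$ to $\IN$ and is well-conditioned.
\end{lemma}

The proofs of these two lemmas and of the following examples are in the appendix.

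\begin{lemma}
\label{lem:examples}
The following functions are well-conditioned.
\begin{enumerate}
\item Every ultimately PORC function $\IN\to\IN$.
\item Every polynomial $\IN^m\to\IN$ that is nondecreasing in each variable.
\item Every polynomial $\varphi:\IN^m\to\IN$ for which there is a polynomial $\psi$, positive on $\IN^m\setminus\{0\}$, such that $\psi$ and $\psi\varphi$ have nonnegative coefficients in the binomial basis.
\item For every $d$, the Hadamard defect $\mathcal H_d(X)=\prod_{i=1}^d\bigl(\sum_{j=1}^dX_{ij}^2\bigr)-\det(X)^2$ on $\IN^{d\times d}$.
\end{enumerate}
\end{lemma}

Item~3 covers inequalities with an indirect combinatorial proof, which interprets a positive multiple of the defect, as discussed in \cite[\S1.1]{DI24}. Item~4 should be compared with the oracle $A$ from \cite{IP22} for which $\mathcal H_3(\sP^A)\not\subseteq\sP^A$.

\subsection{Polynomial closure properties}

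We first show that well-conditioned functions are closure properties. The main step turns approximate counts into an exact difference. We round approximate counts on a binary tree so that their errors are consistent, an idea that Goldberg and Zwick \cite{GZ95} used for parallel prefix sums. The difference then becomes a telescoping sum of nonnegative terms.

\begin{lemma}[Subtraction with slack]
\label{lem:slack}
Let $f,g\in\sP^A$ and let $q\geq1$ be an integer-valued polynomial. There is $h\in\sP^{\Sigma_2^A}$ such that $h(w)=f(w)-g(w)$ whenever $f(w)\geq(1+1/q(|w|))\,g(w)$. If $f,g\in\sP$, there is also such an $h$ in $\sP^{\NP}/\poly$.
\end{lemma}

\begin{proof}
Fix $w$ and write $q=q(|w|)$. Let $F,G\subseteq\{0,1\}^r$ be the sets of witnesses counted by $f(w)$ and $g(w)$, where $r$ is polynomial in $|w|$. For a word $u$ with $|u|\leq r$, let $F_u$ and $G_u$ be the numbers of witnesses in $F$ and $G$ with prefix $u$. Put $\kappa=1+1/(4q(r+1))$, so that $\kappa^{2r+2}\leq1+1/q$. By (F2) we can compute numbers $a(u)$ and $b(u)$ with
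\[
F_u/\kappa\leq a(u)\leq F_u,\qquad G_u\leq b(u)\leq\kappa\,G_u .
\]
Define the integers
\[
\lo(u)=\bigl\lceil\kappa^{-(r-|u|)}a(u)\bigr\rceil,\qquad \up(u)=\bigl\lfloor\kappa^{r-|u|}b(u)\bigr\rfloor .
\]
For $|u|=r$ we have $\lo(u)=F_u$ and $\up(u)=G_u$, because $F_u,G_u\in\{0,1\}$ and $\kappa<2$. For $|u|<r$ we have
\begin{align*}
\lo(u0)+\lo(u1)&\geq\kappa^{-(r-|u|)}F_u\geq\kappa^{-(r-|u|)}a(u),\\
\up(u0)+\up(u1)&\leq\kappa^{r-|u|}G_u\leq\kappa^{r-|u|}b(u).
\end{align*}
The left-hand sides are integers. Hence $\lo(u0)+\lo(u1)\geq\lo(u)$ and $\up(u0)+\up(u1)\leq\up(u)$. With $\eps$ denoting the empty word, put
\begin{align*}
h(w)=\max\{0,\lo(\eps)-\up(\eps)\}&+\sum_{|u|<r}\bigl(\lo(u0)+\lo(u1)-\lo(u)\bigr)\\
&+\sum_{|u|<r}\bigl(\up(u)-\up(u0)-\up(u1)\bigr).
\end{align*}
Every summand is a nonnegative integer that is computable in polynomial time from the approximations. By (F1), $h$ lies in the claimed classes.

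The two sums telescope to $f(w)-\lo(\eps)$ and $\up(\eps)-g(w)$. If $f(w)\geq(1+1/q)g(w)$, then $\lo(\eps)\geq\kappa^{-r-1}f(w)\geq\kappa^{r+1}g(w)\geq\up(\eps)$, and so $h(w)=f(w)-g(w)$.
\end{proof}

\begin{lemma}
\label{lem:upper}
Every well-conditioned function $\varphi$ is a closure property of $\sMod$. If its period is $1$, then $\varphi(\sP^A)\subseteq\sP^{\Sigma_2^A}$ for every $A$, and $\varphi(\sP)\subseteq\sP^{\NP}/\poly$.
\end{lemma}

\begin{proof}
Let $N,p,\delta$ be as in Definition~\ref{def:wc}, and let $f=(f_1,\ldots,f_m)$ with $f_i\in\sP^A$. If $p=1$, put $B=A$. Otherwise let $B$ be the join of $A$ and a $\cc{Mod}_p\cc P^A$-complete set, so that the residues of $\sP^A$ functions modulo $p$ are in $\FP^B$.

We have $\lfloor f_i/p\rfloor\in\sP^B$: count the witnesses whose rank among all witnesses in lexicographic order is divisible by $p$. The condition $f_i(w)\geq c$ is in $\NP^A$ for constant $c$. So the cell containing $f(w)$ can be computed with an $\NP^B$ oracle, and it suffices to treat one cell $Z$ at a time.

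Write the free coordinates of $x\in Z$ as $x_i=r_i+pz_i$ with $0\leq r_i<p$. The residues $r_i$ depend only on $Z$. The polynomial $Q(z)=P_Z(r+pz)$ takes integer values on a translate of the nonnegative orthant. Hence $Q=Q^+-Q^-$, where $Q^+$ and $Q^-$ collect the positive and the negative terms in the binomial basis, and both have coefficients in $\IN$. By (F1), evaluating $Q^+$ and $Q^-$ at $z_i=\lfloor f_i/p\rfloor$ gives functions in $\sP^B$.

If $\binom z\alpha$ occurs in $Q$, then $\alpha\leq\alpha'$ coordinatewise for some exponent $\alpha'$ of $P_Z$. The free coordinates are at least $1$, so $\binom z\alpha\leq x^\alpha\leq x^{\alpha'}$. Thus there is a constant $C>0$ such that on $Z$
\[
Q^-(z)\leq C\,|P_Z|(x)\leq(C/\delta)\,\varphi(x).
\]
Consequently $Q^+(z)=\varphi(x)+Q^-(z)\geq(1+\delta/C)\,Q^-(z)$. Lemma~\ref{lem:slack} gives a function in $\sP^{\Sigma_2^B}$ that equals $\varphi(f(w))$ whenever $f(w)\in Z$. Combining the cells yields $\varphi(f)\in\sP^{\Sigma_2^B}$. If $p=1$ and $f_i\in\sP$, it also yields $\varphi(f)\in\sP^{\NP}/\poly$. Finally, $A\in\ModPH$ implies $\Sigma_2^B\subseteq\ModPH$.
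\end{proof}

For the converse we show that unbounded cancellation makes $\varphi$ hard even to approximate. The function $\varphi$ need not have any zeros. We use a zero of an initial form instead, which may be irrational.

\begin{lemma}
\label{lem:hard}
Let $\varphi:\IN^m\to\IN$ be ultimately PORC but not well-conditioned, and let $E\in\CeqP^A$. There are $f_1,\ldots,f_m\in\sP^A$ and a positive function $b\in\FP$ such that for all sufficiently long $w$
\[
w\in E\ \Rightarrow\ \varphi(f(w))\leq b(w),\qquad w\notin E\ \Rightarrow\ \varphi(f(w))\geq3b(w).
\]
\end{lemma}

\begin{proof}
Constants are in $\sP$, so we may pass to a restriction of $\varphi$. By Lemma~\ref{lem:criterion} we may then assume that $\varphi$ agrees on a grid $c+p\IN^m$ with a nonzero polynomial $P$, and that $H=\ini_\omega P$ is not strictly positive on $\IR_{>0}^m$. Let $D$ be the weight of $H$. Since $\varphi\geq0$, equation \eqref{eq:asym} shows $H\geq0$ on $\IR_{>0}^m$. So $H$ has a zero $y\in\IR_{>0}^m$, and in particular $D\geq1$. The real algebraic numbers form a real closed field, so we can choose $y$ with algebraic coordinates.

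As $H\neq0$, there is $v\in\IZ^m$ for which the polynomial $\tau\mapsto H(y+\tau v)$ is nonzero. It is nonnegative near $0$ and vanishes at $0$. Hence there are $\gamma,\tau_0>0$ and an integer $e\geq1$ with
\[
y+\tau v\in\IR_{>0}^m\quad\text{and}\quad H(y+\tau v)\geq\gamma|\tau|^e\qquad\text{for }|\tau|\leq\tau_0 .
\]

Let $E$ be the zero set of $g=g_1-g_2$, where $g_1,g_2\in\sP^A$ count witnesses of length $\rho=\rho(|w|)\geq|w|$. Then $|g|\leq2^\rho$. Counting the non-witnesses of $g_2$ or $g_1$ shows $2^\rho\pm g\in\sP^A$. Put $t=2^{(2e+1)\rho}$. Since $y$ is algebraic, we can compute in polynomial time integers $a_i\equiv c_i\pmod p$ with $|a_i-t^{\omega_i}y_i|\leq p+1$. Let $b_i=p\,v_i\,t^{\omega_i}2^{-2\rho}\in\IZ$, and for long $w$ define
\[
f_i(w)=a_i+b_i\,g(w)=\bigl(a_i-|b_i|2^\rho\bigr)+|b_i|\bigl(2^\rho\pm g(w)\bigr),
\]
where the sign is that of $v_i$. The first bracket is at least $c_i$ for long $w$, because $|b_i|2^\rho=O(t^{\omega_i}2^{-\rho})$. So $f_i\in\sP^A$, if we set it to $0$ on short inputs, and $f(w)$ lies on the grid for long $w$.

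Put $\tau=p\,2^{-2\rho}g(w)$. Then $|\tau|\leq p2^{-\rho}\leq\tau_0$ for long $w$, and $f_i(w)=t^{\omega_i}(y_i+\tau v_i)+O(1)$. By \eqref{eq:asym} there is an integer constant $C\geq1$ with
\[
\bigl|\varphi(f(w))-t^DH(y+\tau v)\bigr|\leq Ct^{D-1}.
\]
If $g(w)=0$, then $\varphi(f(w))\leq Ct^{D-1}=:b(w)$. Otherwise $|\tau|\geq2^{-2\rho}$, and so $\varphi(f(w))\geq t^{D-1}(\gamma2^\rho-C)$. This is at least $3b(w)$ for long $w$.
\end{proof}

If $\varphi(f)\in\sP^B$ in this lemma, then an approximation within a factor of $2$ decides $E$. By (F2) we get $E\in\cc P^{\Sigma_2^B}$. Together with $\PP^A\subseteq\NP^{\CeqP^A}$, this gives the following for every ultimately PORC $\varphi$ that is not well-conditioned:
\begin{equation}
\label{eq:collapse}
\varphi(\sP^A)\subseteq\sPH^A\ \Rightarrow\ \PP^A\subseteq\PH^A,\qquad
\varphi(\sP)\subseteq\sMod\ \Rightarrow\ \PP\subseteq\ModPH .
\end{equation}

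\begin{theorem}[Classification of polynomial closure properties of $\sPH$]
\label{thm:poly}
Let $\varphi:\IN^m\to\IN$ be a polynomial.
\begin{enumerate}
\item If $\varphi$ is well-conditioned, then it is a closure property of $\sPH$, and $\varphi(\sP)\subseteq\sP^{\Sigma_2}\cap\sP^{\NP}/\poly$.
\item Otherwise the statements $\varphi(\sPH)\subseteq\sPH$, $\varphi(\sP)\subseteq\sPH$ and $\PP\subseteq\PH$ are equivalent, and they imply that $\PH$ collapses.
\end{enumerate}
\end{theorem}

\begin{proof}
A polynomial is ultimately PORC with period $1$. So item~1 follows from Lemmas~\ref{lem:criterion} and~\ref{lem:upper}.

In item~2, the first statement implies the second, and the second implies the third by \eqref{eq:collapse}. Suppose $\PP\subseteq\PH$. Then $\sPH\subseteq\FP^{\PH}$ by (F3). Hence $\varphi(\sPH)$ consists of nonnegative $\FP^{\PH}$ functions, and these are in $\sPH$. Moreover, $\PP$ has a complete problem and $\PH\subseteq\cc P^{\PP}$, so $\PH$ collapses.
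\end{proof}

\subsection{General closure properties}

We now show that a closure property must be ultimately PORC. For automata this follows from the structure of matrix powers \cite{DI24}. Here nothing comparable is available, and a priori $\varphi$ can be very irregular.

We therefore examine $\varphi$ one scale at a time. At each scale, either $\varphi$ satisfies a linear recurrence of a special form, or a few of its values can be combined into a test for equality. Recurrences at all large scales force $\varphi$ to be ultimately PORC. Equality tests at infinitely many scales contradict \eqref{eq:H}.

\begin{definition}[Recurrence at a scale]
A function $\varphi:\IN^m\to\IZ$ is \emph{recurrent at scale $L$ in direction $i$} if there is a polynomial $R(X)=\prod_{j=1}^k(X^{t_j}-1)$ of degree at most $L^2$, with $k\geq0$ and $t_j\geq1$, such that
\[
(R(T_i)\varphi)(x)=0\qquad\text{for all }x\in\{0,\ldots,L^4\}^m\text{ with }x_i\geq L^3 .
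\]
We call $R$ an \emph{annihilator}.
\end{definition}

\begin{lemma}[Gluing the scales]
\label{lem:glue}
Suppose that for all sufficiently large $\ell$, the function $\varphi$ is recurrent at scale $2^\ell$ in every direction. Then $\varphi$ is ultimately PORC. If the annihilators are powers of $X-1$, then it has period $1$.
\end{lemma}

\begin{proof}
Let $L_0\geq64$ be a power of two from which on the hypothesis holds, and put $N=L_0^3$. Let $R_i$ be an annihilator at scale $L_0$ in direction $i$. We claim that $\psi=R_i(T_i)\varphi$ vanishes at \emph{all} $x$ with $x_i\geq N$.

Suppose not, and take a counterexample $x$ with minimal coordinate sum. Let $L\geq L_0$ be the smallest power of two with $\|x\|_\infty\leq L^4/2$. By the choice of $R_i$ we have $L>L_0$. Hence $x_j>L^4/32\geq2L^3$ for some $j$. Let $R$ be an annihilator at scale $L$ in direction $j$, let $d\leq L^2$ be its degree, and put $x'=x-de_j$. Then $x'_j\geq L^3$.

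Shifts commute, so $(R(T_j)\psi)(x')$ is a linear combination of values of $R(T_j)\varphi$ at points $x'+te_i$ with $0\leq t\leq L_0^2$. These points lie in $\{0,\ldots,L^4\}^m$, and their $j$-th coordinate is at least $L^3$. Thus $(R(T_j)\psi)(x')=0$. The points $x'+te_j$ with $0\leq t<d$ have $i$-th coordinate at least $N$ and a smaller coordinate sum than $x$, so $\psi$ vanishes there. Since $R$ is monic, $\psi(x)=0$. This contradiction proves the claim.

Let $p$ be the least common multiple of the exponents $t_j$ in $R_1,\ldots,R_m$, or $1$ if there are none. For some $d$, each $R_i$ divides $(X^p-1)^d$. Hence $(T_i^p-1)^d\varphi$ vanishes wherever $x_i\geq N$. On an $(N,p)$-cell, the $d$-th differences of $\varphi$ with step $p$ therefore vanish in every free direction. By Newton's interpolation formula, $\varphi$ is a polynomial on the cell.
\end{proof}

In a family of $n$ distinct binary vectors, some member is identified by $\log_2n$ of its coordinates, by a well-known halving argument (see \cite{KLRS96}). We need a version for real vectors with a margin.

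\begin{lemma}
\label{lem:isolate}
Let $U$ be a nonempty set with $|U|\leq2^{\ell+1}$, and let $V$ be a set of functions $U\to\IR$. Suppose that for all distinct $s,s'\in U$ some $v\in V$ has $|v(s)-v(s')|>1/2$. Then there are $s\in U$ and $W\subseteq V$ with $|W|\leq\ell+1$ such that for every $u\neq s$ some $v\in W$ has $|v(u)-v(s)|>1/(4(\ell+2))$.
\end{lemma}

\begin{proof}
Put $\eta=1/(4(\ell+2))$ and $d_W(u,u')=\max_{v\in W}|v(u)-v(u')|$, with $d_\emptyset=0$. We construct points $s_j$ and sets $W_j$ with $|W_j|\leq j$ such that the ball
\[
B_j=\{u\in U\mid d_{W_j}(u,s_j)\leq1/4-j\eta\}
\]
has at most $2^{-j}|U|$ elements. Start with $W_0=\emptyset$ and any $s_0$.

Let $j\leq\ell+1$. If $d_{W_j}(s',s_j)>\eta$ for all $s'\neq s_j$, we are done. Otherwise pick $s'\neq s_j$ with $d_{W_j}(s',s_j)\leq\eta$, and obtain $W_{j+1}$ by adding a function that separates $s'$ from $s_j$ by more than $1/2$. Consider the two $d_{W_{j+1}}$-balls of radius $1/4-(j+1)\eta\geq0$ around $s_j$ and $s'$. They are disjoint, and both are contained in $B_j$. Let $s_{j+1}$ be the center of the smaller one.

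The construction cannot reach $j=\ell+2$, since $B_{\ell+2}$ would contain its center and have at most $1/2$ elements.
\end{proof}

The shifts of $\varphi$ itself need not be separated relative to the size of $\varphi$. But if two shifts are close, their difference is a much smaller integer-valued function, and we can continue with that.

\begin{lemma}
\label{lem:local}
Suppose that the bit length of $\varphi(x)$ is polynomially bounded in that of $x$. Let $L=2^\ell$ be sufficiently large, and suppose that $\varphi$ is not recurrent at scale $L$ in direction $i$. Then there are $t_1,\ldots,t_k\in[L]$, an integer $M\geq1$, a number $s\in\{0,\ldots,L\}$ and a set $W\subseteq\{0,\ldots,2L^4\}^m$ with the following properties, where $\psi=\prod_{j=1}^k(T_i^{t_j}-1)\varphi$.
\begin{enumerate}
\item $k+\log M\leq\ell^{O(1)}$, $|W|\leq\ell+1$, and $x_i\geq L$ for all $x\in W$.
\item $|\psi(x+ue_i)|\leq M$ for all $x\in W$ and $u\in\{0,\ldots,L\}$.
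\item For every $u\in\{0,\ldots,L\}\setminus\{s\}$, some $x\in W$ has $|\psi(x+ue_i)-\psi(x+se_i)|>M/(4(\ell+2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the decreasing boxes
\[
D_k=\{x\in\IN^m\mid(k+1)L\leq x_i\leq2L^4-kL\text{ and }x_j\leq L^4\text{ for }j\neq i\}.
\]
Put $\psi_0=\varphi$, and write $M_k=\max_{D_k}|\psi_k|$. As long as $M_k>0$ and some $t\in[L]$ satisfies $\max_{D_{k+1}}|(T_i^t-1)\psi_k|\leq M_k/2$, put $t_{k+1}=t$ and $\psi_{k+1}=(T_i^t-1)\psi_k$. The $M_k$ are integers, they at least halve in each step, and $M_0\leq2^{\ell^{O(1)}}$. So the process stops at some $k\leq\ell^{O(1)}\leq L$. Put $\psi=\psi_k$ and $M=M_k$.

The polynomial $\prod_j(X^{t_j}-1)$ has degree at most $kL\leq L^2$, and $D_k$ contains all $x\in\{0,\ldots,L^4\}^m$ with $x_i\geq L^3$. Since $\varphi$ is not recurrent, $M>0$. The process has therefore stopped for the other reason: for every $t\in[L]$ there is $x'\in D_{k+1}$ with $|\psi(x'+te_i)-\psi(x')|>M/2$.

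Let $U=\{0,\ldots,L\}$. For each $x$ with $x+Ue_i\subseteq D_k$, define $v_x:U\to[-1,1]$ by $v_x(u)=\psi(x+ue_i)/M$. Given $s<s'$ in $U$, take the point $x'$ for $t=s'-s$ and put $x=x'-se_i$. Then $x+Ue_i\subseteq D_k$ and $|v_x(s')-v_x(s)|>1/2$. Lemma~\ref{lem:isolate} now provides $s$ and $W$.
\end{proof}

From these data we build an equality test with exponentially small error. Such a test can be summed over exponentially many inputs, as in the proofs of lowness for $\PP$ in \cite{Fen03}.

\begin{lemma}
\label{lem:porc}
Assume \eqref{eq:H}. If $\varphi(\sP)\subseteq\sMod$, then $\varphi$ is ultimately PORC.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:glue}, there are a direction $i$ and infinitely many $\ell$ such that $\varphi$ is not recurrent at scale $2^\ell$ in direction $i$. Call these $\ell$ \emph{irregular}. For $a\in\IN^m$ in binary and a circuit $C$, put
\[
\Phi(a,C)=\varphi(a+\#C\cdot e_i).
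\]
By assumption, $\Phi\in\sP^B$ for some $B\in\ModPH$. Taking $C$ unsatisfiable shows that $\varphi$ satisfies the growth condition of Lemma~\ref{lem:local}.

\emph{A normal form.} Let $E\in\PP^{\PP}$. There are a polynomial $r$ and a nonnegative $g\in\GapP$ such that membership of $w$ in $E$ is decided by comparing
\[
\nu(w)=|\{y\in\{0,1\}^{r(|w|)}\mid g(w,y)=0\}|
\]
with a threshold in $\FP$. Indeed, take a clocked $\PP$ machine for $E$ whose oracle returns $\#C$ for a circuit $C$. We may assume that the numbers of its coin flips, of its queries, and of the bits per answer depend only on $|w|$. Let $y$ list the coin flips and guessed answers $z_1,z_2,\ldots$, and let $C_1,C_2,\ldots$ be the resulting queries. Let $g(w,y)$ be $\sum_j(\#C_j-z_j)^2$, plus $1$ if the simulation rejects. For each sequence of coin flips, exactly one list of answers makes the sum vanish. So $\nu(w)$ is the number of accepting paths.

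Write $g$ as the difference of two functions that count witnesses of length $\rho(|w|)$, for a strictly increasing polynomial $\rho$. Then $0\leq g\leq2^\rho$. From $(w,y)$ we can compute circuits $C_+$ and $C_-$ with $\#C_\pm=2^\rho\pm g(w,y)$.

\emph{The advice.} Let $\ell$ be large and irregular, let $L=2^\ell$, and let $n$ be maximal with $\rho(n)\leq\ell-1$. Then $\ell\leq\rho(n+1)$ is polynomial in $n$, and infinitely many $n$ arise in this way. For such a length $n$, the advice consists of $\ell$ and the data $t_1,\ldots,t_k,M,s,W$ of Lemma~\ref{lem:local}. It has polynomial length. From now on $|w|=n$, $r=r(n)$ and $\rho=\rho(n)$.

\emph{The equality test.} Put $q=64(\ell+2)^2(r+1)$, and for $u\in\{0,\ldots,L\}$ let
\[
K(u)=\prod_{x\in W}\Bigl(1-\frac{(\psi(x+ue_i)-\psi(x+se_i))^2}{4M^2}\Bigr)^{q}.
\]
Then $K(s)=1$. All bases lie in $[0,1]$ by item~2 of Lemma~\ref{lem:local}. If $u\neq s$, then by item~3 one of them is at most $1-1/(64(\ell+2)^2)$. Hence $0\leq K(u)\leq e^{-r-1}$ for $u\neq s$.

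Choose the sign $+$ if $s\leq L/2$ and $-$ otherwise, and put $u(w,y)=s\pm g(w,y)$. Since $2^\rho\leq L/2$, we have $u(w,y)\in\{0,\ldots,L\}$. Also $u(w,y)=s$ iff $g(w,y)=0$. As $2^re^{-r-1}<1$, we obtain
\begin{equation}
\label{eq:count}
\nu(w)=\Bigl\lfloor\sum_{y\in\{0,1\}^r}K(u(w,y))\Bigr\rfloor .
\end{equation}

\emph{Evaluation.} For $x\in W$ we have
\[
\psi(x+u(w,y)e_i)=\sum_{J\subseteq[k]}(-1)^{k-|J|}\,\Phi\Bigl(x+\bigl(s-2^\rho+\textstyle\sum_{j\in J}t_j\bigr)e_i,\ C_\pm\Bigr).
\]
The first argument of $\Phi$ lies in $\IN^m$ because $x_i\geq L$. The value $\psi(x+se_i)$ has the same form, with a circuit that has $2^\rho$ satisfying assignments. By (F1), the sum in \eqref{eq:count} multiplied by $(4M^2)^{q|W|}$ is a $\GapP^B$ function of $w$ and the advice. By (F3) it is computable in $\FP^{\PP}$.

Thus a $\cc P^{\PP}/\poly$ algorithm computes $\nu$ and decides $E$ on infinitely many lengths. Since $E\in\PP^{\PP}$ was arbitrary, this contradicts \eqref{eq:H}.
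\end{proof}

\begin{theorem}[Classification of functional closure properties of $\sMod$]
\label{thm:general}
Assume \eqref{eq:H}. For every $\varphi:\IN^m\to\IN$ the following are equivalent.
\begin{enumerate}
\item $\varphi$ is a closure property of $\sMod$.
\item $\varphi(\sP)\subseteq\sMod$.
\item $\varphi$ is well-conditioned.
\end{enumerate}
\end{theorem}

\begin{proof}
Item~3 implies item~1 by Lemma~\ref{lem:upper}, and item~1 implies item~2. Assume item~2. By Lemma~\ref{lem:porc}, $\varphi$ is ultimately PORC. If it is not well-conditioned, then $\PP\subseteq\ModPH$ by \eqref{eq:collapse}. Then (F3) gives $\PP^{\PP}\subseteq\PP^{\ModPH}\subseteq\cc P^{\PP}$, which contradicts \eqref{eq:H}.
\end{proof}

By Lemma~\ref{lem:examples} and \cite{DI24}, the classes $\sFA$ and $\sMod$ thus have the same univariate closure properties under \eqref{eq:H}. In two variables they differ. The polynomial $P=x^2-xy+y^2$ satisfies $3P\geq|P|$, but it is not a closure property of $\sFA$.

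\begin{corollary}[Closure properties of $\sP$]
\label{cor:sharpP}
\leavevmode
\begin{enumerate}
\item If $\PP\not\subseteq\PH$, then every polynomial closure property of $\sP$ is well-conditioned. If $\UP=\PH$, then every well-conditioned polynomial is a closure property of $\sP$.
\item If \eqref{eq:H} holds, then every closure property of $\sP$ is well-conditioned, and every univariate one is a closure property of $\sFA$. If $\UP=\ModPH$, then every well-conditioned function is a closure property of $\sP$.
\end{enumerate}
\end{corollary}

\begin{proof}
The necessary conditions follow from Theorems~\ref{thm:poly} and~\ref{thm:general}, and from the fact that ultimately PORC functions $\IN\to\IN$ are closure properties of $\sFA$ \cite{DI24}. If both $A$ and its complement are in $\UP$, then $\sP^A=\sP$, because each oracle answer can be guessed together with its unique witness. So $\UP=\PH$ implies $\sP=\sPH$, and $\UP=\ModPH$ implies $\sP=\sMod$. Now apply Theorem~\ref{thm:poly} and Lemma~\ref{lem:upper}.
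\end{proof}

Item~1 relativizes, and there is an oracle with $\cc P=\NP\neq\PP$ \cite{AIK22}. So no relativizing argument can exclude any further polynomial from the assumption $\PP\not\subseteq\PH$.

\section{Relativizing closure properties}
\label{sec:rel}

In the relativized setting, circuit lower bounds take the place of \eqref{eq:H}. We use the following consequence of Håstad's switching lemma \cite{Has86}. A \emph{$\theta$-random restriction} treats all variables independently. It leaves a variable unassigned with probability $\theta$, and otherwise sets it to a uniformly random bit.

\begin{lemma}[{see \cite[Lemma~2]{LMN93}}]
\label{lem:lmn}
Consider a Boolean function computed by an unbounded fan-in circuit of size $S$ and depth $d$, and let $\theta\leq1/(10^ds^{d-1})$. After a $\theta$-random restriction, the real multilinear polynomial of the function has degree greater than $s$ with probability at most $S2^{-s}$.
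\end{lemma}

\begin{theorem}[Classification of relativizing closure properties of $\sPH$]
\label{thm:rel}
A function $\varphi:\IN^m\to\IN$ is a closure property of $\sPH^A$ for every oracle $A$ iff it is well-conditioned with period $1$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:upper}. For necessity, suppose that $\varphi(\sP^A)\subseteq\sPH^A$ for all $A$. Let $f_j^A(w)$ be the number of $y\in\{0,1\}^{|w|}$ with $\langle j,y\rangle\in A$.

There are a $\sPH$ oracle machine and a finite partial oracle such that the machine computes $\varphi(f^A)$ for every $A$ that extends the partial oracle. Otherwise we could defeat the countably many machines one after another by finite extensions, and we would obtain an $A$ with $\varphi(f^A)\notin\sPH^A$.

For large $n$, the partial oracle fixes none of the bits $\langle j,y\rangle$ with $|y|=n$. These bits form $m$ blocks of $2^n$ variables each. Fix all other unassigned oracle bits to $0$. Whether a given path of the machine accepts $1^n$ is a $\PH^A$ predicate, so it is computed by a constant-depth circuit in the oracle bits \cite{FSS84}. Hence there are constants $c,d$ with the following property: the value of $\varphi$ at the Hamming weights of the $m$ blocks is the sum of the outputs of at most $2^{n^c}$ circuits, each of depth $d$ and size at most $2^{n^c}$.

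Let $L=2^\ell$ be large, and put
\[
n=4\ell+3,\qquad s=2n^c+2n,\qquad\theta=1/(10^ds^{d-1}).
\]
We claim that $(X-1)^{s+1}$ is an annihilator at scale $L$ in each direction $i$. Its degree is $\ell^{O(1)}\leq L^2$. Let $x\in\{0,\ldots,L^4\}^m$ with $x_i\geq L^3$. For $j\neq i$, fix block $j$ to any string of weight $x_j$.

Put $\pi=(1-\theta)/2\in[0.45,0.5]$, and let $k$ be minimal with $\lfloor(k+1)\pi\rfloor=x_i$. Then $x_i\leq k\leq3x_i<2^n$, and $x_i$ is a mode of the binomial distribution with parameters $k$ and $\pi$. Set all but $k$ variables of block $i$ to $0$, and apply a $\theta$-random restriction to the remaining $k$. We estimate three probabilities.
\begin{itemize}
\item Exactly $x_i$ variables are set to $1$ with probability at least $1/(k+1)\geq2^{-n}$.
\item Some circuit has degree greater than $s$ with probability at most $2^{2n^c-s}=2^{-2n}$, by Lemma~\ref{lem:lmn}.
\item At most $s$ variables stay unassigned with probability at most $2^{-2n}$. This follows from the Chernoff bound, since $\theta k\geq L^3/\ell^{O(1)}$.
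\end{itemize}
So some restriction has the first property and neither of the other two. Keep $s+1$ of its unassigned variables and set the rest to $0$. The function $z\mapsto\varphi(x+(z_1+\cdots+z_{s+1})e_i)$ on $\{0,1\}^{s+1}$ is then a sum of polynomials of degree at most $s$. Its coefficient of $z_1\cdots z_{s+1}$ is $((T_i-1)^{s+1}\varphi)(x)$, which therefore vanishes. This proves the claim.

By Lemma~\ref{lem:glue}, $\varphi$ is ultimately PORC with period $1$. If it were not well-conditioned, then \eqref{eq:collapse} would give $\PP^A\subseteq\PH^A$ for every $A$. But there is an oracle with $\oplus\cc P^A\not\subseteq\PH^A$ \cite{Has86}, and $\oplus\cc P^A\subseteq\cc P^{\PP^A}$. So $\varphi$ is well-conditioned, and by Lemma~\ref{lem:criterion} it is so with period $1$.
\end{proof}

\section{Conclusion}

Bounded cancellation describes the polynomial closure properties of $\sPH$ unless $\PH$ collapses, all closure properties of $\sMod$ under \eqref{eq:H}, and all relativizing closure properties of $\sPH$. For $\sP$ it is a necessary condition under the same assumptions, and it becomes sufficient if the oracles can be eliminated.

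It remains open whether some standard assumption excludes the well-conditioned polynomials that have a negative coefficient in the binomial basis from being closure properties of $\sP$. It would also be interesting to replace \eqref{eq:H} by the non-collapse of the counting hierarchy, and to extend the classification to promises given by algebraic varieties.

\appendix
\section{Appendix: Missing proofs}
\subsection{Missing proofs from Section~\ref{sec:closure}}

\begin{proof}[Proof of Lemma~\ref{lem:newton}]
Let $S$ be the set of exponents of $P=\sum_{\alpha\in S}c_\alpha x^\alpha$. If the claim fails, there are points $x^{(j)}\in[j,\infty)^k$ with $P(x^{(j)})<|P|(x^{(j)})/j$. The numbers $(x^{(j)})^\alpha/|P|(x^{(j)})$ are bounded. After passing to a subsequence, they converge to limits $\mu_\alpha\geq0$ with
\[
\sum_{\alpha\in S}|c_\alpha|\mu_\alpha=1,\qquad\sum_{\alpha\in S}c_\alpha\mu_\alpha\leq0 .
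\]
Let $F=\{\alpha\in S\mid\mu_\alpha>0\}$, which is nonempty. Let $u_j$ be the coordinatewise logarithm of $x^{(j)}$. For $\alpha\in F$, the number $\langle u_j,\alpha-\beta\rangle$ tends to $\log(\mu_\alpha/\mu_\beta)$ if $\beta\in F$, and to $+\infty$ if $\beta\in S\setminus F$.

Let $V$ be the span of the differences of elements of $F$. Write $u_j=v_j+\omega_j$ with $v_j\in V$ and $\omega_j\perp V$. The vectors $v_j$ converge to some $v$, because their inner products with a spanning set of $V$ converge. For large $j$, all coordinates of $\omega_j$ are therefore positive, and $\langle\omega_j,\cdot\rangle$ is constant on $F$ and strictly smaller on $S\setminus F$. These conditions are homogeneous linear equations and strict inequalities with integer coefficients. So some $\omega\in\IZ_{>0}^k$ satisfies them too, and $\ini_\omega P=\sum_{\alpha\in F}c_\alpha x^\alpha$.

Let $y$ be the coordinatewise exponential of $v$. Then $y^\alpha/y^\beta=\mu_\alpha/\mu_\beta$ for $\alpha,\beta\in F$. Hence $\ini_\omega P(y)$ is a positive multiple of $\sum_\alpha c_\alpha\mu_\alpha\leq0$, a contradiction.
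\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Let $N$ be an offset for $\varphi$. All restrictions of $\varphi$ are ultimately PORC with offset $N$ and period $p$. Clearly item~2 implies item~1.

\emph{Item~1 implies item~3.} Let $P\neq0$ be a top constituent of a restriction $\psi$ in $k\geq1$ variables. The function $\psi$ is well-conditioned with some parameters $N',p',\delta$. The cell of $P$ contains a grid $c+pp'\IN^k$ that lies in an $(N',p')$-cell. By interpolation, the constituent of that cell is also $P$. So $P\geq\delta|P|$ on the grid. Given $\omega$ and $y\in\IR_{>0}^k$, choose grid points with $x_i=t^{\omega_i}y_i+O(1)$ and let $t\to\infty$. Applying \eqref{eq:asym} to $P$ and to $|P|$ gives $\ini_\omega P(y)\geq\delta\,|\ini_\omega P|(y)>0$.

\emph{Item~3 implies item~2.} We use induction on $m$. For $m=0$, the function is a nonnegative constant, and there is nothing to show. Let $m\geq1$. By Lemma~\ref{lem:newton}, there are an integer $K\geq N$ and $\delta_0>0$ such that every top constituent $P$ of $\varphi$ satisfies $P\geq\delta_0|P|$ on $[K,\infty)^m$. By induction, the finitely many restrictions $\varphi|_{x_i=c}$ with $i\in[m]$ and $c<K$ are well-conditioned with period $p$. Let $N'$ be the maximum of $K$ and their offsets, and let $\delta$ be the minimum of $\delta_0$ and their constants.

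Let $Z$ be an $(N',p)$-cell. Either $Z\subseteq[K,\infty)^m$, and then $Z$ lies in an $(N,p)$-cell all of whose coordinates are free. Or some coordinate $x_i$ is fixed on $Z$ to a value $c<K$, and then $Z$ lies in a cell of $\varphi|_{x_i=c}$. In both cases $P_Z$ arises by substituting constants into a polynomial $P$ that satisfies $P\geq\delta|P|$ on $Z$. Hence $P_Z\geq\delta|P_Z|$ on $Z$.

\emph{Decidability.} We use a recursion on restrictions similar to the one in \cite{Lop25}. First test in the binomial basis whether the given polynomial $\varphi$ is integer-valued. If $m=0$, test whether $\varphi\geq0$. Otherwise decide whether there are $K\geq1$ and $\delta>0$ with $\varphi\geq\delta|\varphi|$ on $[K,\infty)^m$. This is a first-order sentence over the reals, so it is decidable by Tarski's theorem. If it is false, reject. If it is true, search for an integer $K$ that works, and accept iff the procedure accepts all restrictions $\varphi|_{x_i=c}$ with $c<K$.

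A well-conditioned polynomial is accepted, by item~3, Lemma~\ref{lem:newton} and induction. Conversely, an accepted polynomial is nonnegative on $\IN^m$, and it is well-conditioned by the induction step above.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
For the first three items we check item~3 of Lemma~\ref{lem:criterion}.

1. A nonzero top constituent is nonnegative on an infinite progression, so its leading coefficient is positive.

2. Let $P\neq0$ be a restriction in $k\geq1$ variables. It is nonnegative and nondecreasing on $\IN^k$. Applying \eqref{eq:asym} with $x_i=\lfloor t^{\omega_i}y_i\rfloor$ shows that $\ini_\omega P$ is nonnegative and nondecreasing on $\IR_{>0}^k$. If it vanished at $y$, it would vanish on the box $\prod_i(0,y_i]$ and hence identically, which is impossible.

3. The hypothesis is inherited by restrictions with at least one variable left, and $\psi$ remains nonzero. The initial form of $\binom x\alpha$ is a positive multiple of $x^\alpha$. So if $\varphi\neq0$, then $\ini_\omega\psi$ and $\ini_\omega(\psi\varphi)$ are nonzero polynomials with nonnegative coefficients. Their quotient $\ini_\omega\varphi$ is positive on the open orthant.

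4. We show $\mathcal H_d\geq|\mathcal H_d|/d!$ on all of $\IN^{d\times d}$, which suffices by Definition~\ref{def:wc}. Since $\mathcal H_1=0$, let $d\geq2$. With $G=XX^T$ we have
\[
\mathcal H_d=\prod_iG_{ii}-\det G=-\sum_{\sigma\neq\mathrm{id}}\operatorname{sgn}(\sigma)\prod_iG_{i,\sigma(i)} .
\]
The $G_{ij}$ are polynomials in $X$ with nonnegative coefficients. Hence $|\mathcal H_d|\leq\sum_{\sigma\neq\mathrm{id}}\prod_iG_{i,\sigma(i)}$. If $X$ has a zero row, all these products vanish, and we are done. Otherwise put $c_{ij}=G_{ij}/\sqrt{G_{ii}G_{jj}}\in[0,1]$ and $c=\max_{i\neq j}c_{ij}$. Every $\sigma\neq\mathrm{id}$ moves at least two points, so $|\mathcal H_d|\leq d!\,c^2\prod_iG_{ii}$.

The matrix $(c_{ij})$ is positive semidefinite. By Fischer's inequality, its determinant is at most the product of the determinants of the diagonal blocks in any partition of the indices. Take one $2\times2$ block that contains the entry $c$, and singletons otherwise. This gives $\det(c_{ij})\leq1-c^2$, and therefore $\mathcal H_d\geq c^2\prod_iG_{ii}\geq|\mathcal H_d|/d!$.
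\end{proof}

\end{document}
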